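\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\ind}{\mathbf{1}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\nn}{\mathbf{n}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\exspace}{\mathcal{C}_{0\to 0}}

\begin{document}
\title{A martingale proof of the Beta law at the hitting time\\
of two skew Brownian motions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let one Brownian motion drive two skew Brownian motions with different
starting points and arbitrary nonzero skewness coefficients. Gloter and
Martinez proved that, when the two paths meet, the local time accumulated
up to the meeting is a simple function of a Beta variable. We prove this
theorem by stopping one explicit bounded martingale. The only tools are
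Tanaka's formula and integration by parts, and the finiteness of the
hitting time comes out of the same computation. We also give a short
derivation of their equation with jumps for the distance between the two
processes, although the Beta law no longer depends on it.

\textbf{MSC 2020}. Primary: 60H10, Secondary: 60J55, 60J65, 60G44.

\textbf{Key words}: Skew Brownian motion; Local time; Tanaka's formula;
Beta distribution.
\end{abstract}

\section{Presentation of the problem}

Let $(B_t)_{t\ge0}$ be a standard Brownian motion relative to a filtration
$(\mathcal F_t)_{t\ge0}$ satisfying the usual conditions. For
$y\in\mathbb R$ and $\beta\in(-1,1)$, the skew Brownian motion with
coefficient $\beta$ started at $y$ solves
\begin{equation}\label{E:skew}
\xi_t=y+B_t+\beta L^0_t(\xi),\qquad
L^0_t(\xi)=\lim_{\varepsilon\to0}\frac1{2\varepsilon}
\int_0^t\ind_{\{|\xi_s|\le\varepsilon\}}\,\dd s .
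\end{equation}
Harrison and Shepp \cite{HS} established strong existence and pathwise
uniqueness for this equation. A survey can be found in \cite{Lejay}.

Two solutions of \eqref{E:skew} with the same $B$ can meet. For a common
coefficient $\beta\ne0$, Barlow, Burdzy, Kaspi and Mandelbaum \cite{BBKM}
showed that they do so almost surely, and Burdzy and Chen \cite{BC} found
the law of the local time at the meeting.

Gloter and Martinez \cite{GM} obtained this law for two different
coefficients. They first show that the distance between the processes,
read on a local time clock, solves an equation with jumps. A law of large
numbers for martingales then shows that the distance reaches zero.
Finally, Dynkin's formula and the Mellin transform lead to Kummer's
equation, whose relevant solution is recognised as a Laplace transform.
A second proof is due to A\"{\i}d\'ekon, Wang and Yu \cite{AWY}. They
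attach to each skew Brownian motion a line of a squared Bessel flow driven
by a white noise, and apply a decomposition theorem for these flows. Their
method also describes the local time at the meeting as a process in the
starting point, a question that we do not consider.

The purpose of this paper is to show that the Beta law follows from a
direct stochastic calculus computation. We write down a process $M$ of the
form $F(r_t)-\rho_tH(r_t)$, where $r$ has finite variation, $\rho$ takes
values in $[0,1]$, and $F$ is an incomplete Beta integral. Tanaka's formula
shows that $M$ is a martingale. Its final value is, up to a constant, the
indicator that the meeting occurs before the local time reaches a given
level. Hence its initial value is the distribution function we are looking
for. The argument needs no excursion theory, no Markov property and no
integral transform, and we need not know beforehand that the processes
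meet.

Two classical ideas lie behind this proof. Martingales which are affine in
a Brownian motion, with coefficients depending on a maximum or a local
time, go back to Az\'ema and Yor \cite{AY} (see also \cite{Obloj}). Ours is
a version with two local times. Computing a hitting probability from a
martingale that depends on a scale invariant ratio is familiar from the
derivation of Cardy's formula for SLE \cite{LSW}.

The results are stated in Section \ref{S:main}. Sections \ref{S:SDE} and
\ref{S:hit} deal with positive coefficients: the first derives the equation
with jumps, and the second contains the martingale and the proof of the
Beta law. Section \ref{S:hit} makes no use of Section \ref{S:SDE} and can be
read first. In Section \ref{S:neg} the same martingale is applied to
negative coefficients.

\section{Main results}\label{S:main}

Fix $x>0$ and $\beta_1,\beta_2\in(-1,1)\setminus\{0\}$, and let
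\begin{equation}\label{E:XY}
X_t=B_t+\beta_1L_t,\qquad Y_t=x+B_t+\beta_2K_t,
\end{equation}
where $L=L^0(X)$ and $K=L^0(Y)$. We are interested in
\[
T^\star=\inf\{t\ge0 \mid X_t=Y_t\}\in[0,\infty],\qquad U^\star=L_{T^\star}.
\]
All the formulas involve the two exponents
\[
a=\frac{1-\beta_1}{2\beta_1},\qquad b=\frac{1+\beta_2}{2\beta_2}.
\]
We write $\mathcal B(p,q)$ for the Beta law, whose density on $(0,1)$ is
proportional to $v^{p-1}(1-v)^{q-1}$.

The statements below are those of \cite{GM}, with two complements that
already appear in \cite{AWY}: the negative half of Theorem \ref{T:finite},
and the single Beta law in Theorem \ref{T:negneg}. Our contribution lies in
the proofs.

Let $\tau_u=\inf\{t\ge0\mid L_t>u\}$, and let $\ee_u$ be the excursion of
$X$ over $[\tau_{u-},\tau_u]$. Excursions are extended by $0$ after their
lifetime; $\exspace$ is the space of such paths and $\nn_{\beta_1}$ is the
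excursion measure of $X$. The distance process is
$Z_u=Y_{\tau_u}=Y_{\tau_u}-X_{\tau_u}$.

\begin{theo}\label{T:SDE}
Let $0<\beta_1,\beta_2<1$. There is a measurable map
$\ell:(0,\infty)\times\exspace\to[0,\infty)$ such that, almost surely, for
every $t<U^\star$,
\begin{equation}\label{E:SDE}
Z_t=x-\beta_1t+\sum_{0<u\le t}\beta_2\,\ell(Z_{u-},\ee_u),
\end{equation}
and such that, for all $h,y>0$,
\begin{equation}\label{E:jumps}
\nn_{\beta_1}\big(\ell(h,\ee)\ge y\big)
=\frac{1-\beta_1}{2h}\Big(1+\frac{\beta_2y}{h}\Big)^{-b}.
\end{equation}
\end{theo}

For positive coefficients, the inequality $a<b$ is the same as
$\beta_1>\frac{\beta_2}{1+2\beta_2}$. It decides whether the processes meet.

\begin{theo}\label{T:finite}
Let $0<\beta_1,\beta_2<1$. If $\beta_1>\frac{\beta_2}{1+2\beta_2}$, then
$T^\star<\infty$ almost surely. Otherwise $T^\star=\infty$ almost surely.
\end{theo}

The central result is the law of $U^\star$.

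\begin{theo}\label{T:law}
Let $0<\beta_1,\beta_2<1$ and $\beta_1>\frac{\beta_2}{1+2\beta_2}$. Then
$\beta_1U^\star/x$ has density
\begin{equation}\label{E:density}
\frac{\Gamma(b)}{\Gamma(a)\Gamma(b-a)}\;s^{-b}(s-1)^{a-1}\,\ind_{\{s>1\}} .
\end{equation}
Equivalently, $\frac{x}{\beta_1U^\star}$ has the law
\[
\mathcal B(b-a,\,a)=
\mathcal B\Big(1-\frac1{2\beta_1}+\frac1{2\beta_2},\ \frac{1-\beta_1}{2\beta_1}\Big).
\]
\end{theo}

The next two theorems cover the other choices of signs.

\begin{theo}\label{T:opposite}
If $\beta_1<0<\beta_2$, then $T^\star=\infty$. If $\beta_2<0<\beta_1$, then
$T^\star<\infty$ almost surely and $\beta_1U^\star/x$ has the law
$\mathcal B(1-b,\,a)$.
\end{theo}

\begin{theo}\label{T:negneg}
Let $\beta_1,\beta_2<0$ and $|\beta_2|>\frac{|\beta_1|}{1+2|\beta_1|}$. Then
$T^\star<\infty$ almost surely and $(1-\beta_1U^\star/x)^{-1}$ has the law
$\mathcal B(b-a,\,1-b)$.
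\end{theo}

\begin{rem}
The law $\mathcal B(b-a,1-b)$ is that of a product of independent
$\mathcal B(b-a,-b)$ and $\mathcal B(-a,1)$ variables, as one checks on the
moments. This product is the form found in \cite{GM}.
\end{rem}

We close this section with two standard facts about a solution $\xi$ of
\eqref{E:skew}. Tanaka's formula for the symmetric local time reads
$\dd|\xi|=\operatorname{sgn}(\xi)\,\dd B+\dd L^0(\xi)$, with
$\operatorname{sgn}(0)=0$ (see \cite[Chapter VI]{RY}). First, it shows that
$|\xi|$ is a reflected Brownian motion, so that
\begin{equation}\label{E:rec}
L^0_\infty(\xi)=\infty\quad\text{almost surely.}
\end{equation}
In particular $T^\star<\infty$ if and only if $U^\star<\infty$. Second, for
the negative part $\xi^-=(|\xi|-\xi)/2$ it gives
\begin{equation}\label{E:tanaka}
\dd\xi^-=-\ind_{\{\xi<0\}}\,\dd B+\frac{1-\beta}{2}\,\dd L^0(\xi).
\end{equation}

\section{The equation with jumps for the distance (case $0<\beta_1,\beta_2<1$)}
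\label{S:SDE}

The map $\ell$ and the computation of its law are, up to scaling, those of
\cite{GM}. The simplification is in the proof of \eqref{E:SDE}. Instead of
rebuilding $Y$ from the excursions of $X$, we observe $Y$ at the
alternating stopping times used in \cite{BBKM}.

\subsection{Facts on excursions}

Indexed by the symmetric local time, the excursions of a skew Brownian
motion with coefficient $\beta$ started at $0$ form a Poisson point
process. Its intensity $\nn_\beta$ is the excursion measure of reflected
Brownian motion, with the sign $\pm$ given the weight $(1\pm\beta)/2$. We
use two consequences (see \cite{Lejay} and \cite[Chapter XII]{RY}). For
$h>0$,
\begin{equation}\label{E:height}
\nn_\beta(\ee\text{ reaches }\pm h)=\frac{1\pm\beta}{2h}.
\end{equation}
Moreover, under $\nn_\beta$ conditioned on reaching $-h$, the path after
its first visit to $-h$ is a Brownian motion started at $-h$ and stopped
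at $0$.

\subsection{The jumps of the distance (proof of Theorem \ref{T:SDE})}

\textbf{Step 1: Definition of $\ell$.}
Let $W$ be a standard Brownian motion, $\eta$ its hitting time of $1$, and
$\xi$ the solution of $\xi=W+\beta_2L^0(\xi)$. Since the solution is strong,
there is a nonnegative Borel function $\Lambda$ on path space such that
\begin{equation}\label{E:Lambda}
L^0_\eta(\xi)=\Lambda(W_{\cdot\wedge\eta})\quad\text{almost surely.}
\end{equation}
Pathwise uniqueness determines the law of $(W,\xi)$, so the same $\Lambda$
serves on every probability space. If $\ee$ reaches $-h$, for the first
time at $T^{-h}$, put
\[
w^{h,\ee}(s)=1+h^{-1}\ee(T^{-h}+h^2s),\qquad
\ell(h,\ee)=h\,\Lambda(w^{h,\ee}).
\]
Otherwise put $\ell(h,\ee)=0$. This map is jointly measurable.

\medskip\noindent
\textbf{Step 2: Proof of \eqref{E:jumps}.}
We have $W=1$ exactly when $\xi=1+\beta_2L^0(\xi)$. Hence $L^0_\eta(\xi)$ is
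the first $v$ for which the excursion of $\xi$ at local time $v$ reaches
$1+\beta_2v$. By \eqref{E:height},
\[
\PP\big(L^0_\eta(\xi)\ge y\big)
=\exp\Big(-\int_0^y\frac{1+\beta_2}{2(1+\beta_2v)}\,\dd v\Big)
=(1+\beta_2y)^{-b}.
\]
The excursions reaching $-h$ have $\nn_{\beta_1}$-measure
$\frac{1-\beta_1}{2h}$, and conditionally on this event $w^{h,\ee}$ has the
law of $W_{\cdot\wedge\eta}$. This proves \eqref{E:jumps}.

\medskip\noindent
\textbf{Step 3: Proof of \eqref{E:SDE}.}
Set $\theta_0=0$ and, for $n\ge1$,
\[
\sigma_n=\inf\{s\ge\theta_{n-1}\mid Y_s=0\},\qquad
\theta_n=\inf\{s\ge\sigma_n\mid X_s=0\}.
\]
Condition on the event $\{\sigma_n<T^\star\}\in\mathcal F_{\sigma_n}$, on
which $h=-X_{\sigma_n}$ is positive. By the strong Markov property and
scaling, $W_s=h^{-1}(B_{\sigma_n+h^2s}-B_{\sigma_n})$ is a Brownian motion,
and $\xi_s=h^{-1}Y_{\sigma_n+h^2s}$ solves $\xi=W+\beta_2L^0(\xi)$ with
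$L^0_s(\xi)=h^{-1}(K_{\sigma_n+h^2s}-K_{\sigma_n})$. Until $X$ returns to $0$
we have $X_{\sigma_n+h^2s}=h(W_s-1)$, so $\theta_n=\sigma_n+h^2\eta$. Thus
\eqref{E:Lambda} gives, almost surely on $\{\sigma_n<T^\star\}$,
\begin{equation}\label{E:increment}
K_{\theta_n}-K_{\sigma_n}=h\,\Lambda(W_{\cdot\wedge\eta}).
\end{equation}

The rest of the argument is pathwise. Let $t<U^\star$, so that
$\tau_t<T^\star$. Only finitely many $\sigma_n$ lie in $[0,\tau_t]$, since
their limit would otherwise be a common zero of $X$ and $Y$. These
$\sigma_n$ are the first zeros of $Y$ in those excursion intervals of $X$
where $Y$ vanishes, and the $\theta_n$ are the right ends of the same
intervals. As $K$ is constant on each $[\theta_{n-1},\sigma_n]$,
\[
K_{\tau_t}=\sum_{n:\ \sigma_n\le\tau_t}(K_{\theta_n}-K_{\sigma_n}).
\]
During the excursion $\ee_u$, $u\le t$, we have
$Y_{\tau_{u-}+s}=Z_{u-}+\ee_u(s)$ up to the first zero of $Y$. So this
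excursion contains some $\sigma_n$ if and only if it reaches $-Z_{u-}$. In
that case $h=Z_{u-}$ and $W_{\cdot\wedge\eta}=w^{h,\ee_u}$, and
\eqref{E:increment} equals $\ell(Z_{u-},\ee_u)$. The other excursions have
$\ell(Z_{u-},\ee_u)=0$. Therefore
$K_{\tau_t}=\sum_{0<u\le t}\ell(Z_{u-},\ee_u)$. It remains to note that
$Z_t=x-\beta_1t+\beta_2K_{\tau_t}$ by \eqref{E:XY}. \qed

\section{The hitting time and its Beta law (case $0<\beta_1,\beta_2<1$)}
\label{S:hit}

\subsection{An explicit martingale}

In this subsection the signs of $\beta_1$ and $\beta_2$ are arbitrary. Put
\[
A=\beta_1L,\qquad C=x+\beta_2K,\qquad D=C-A=Y-X,\qquad S=\beta_1U^\star .
\]
The processes $A$ and $C$ are continuous and monotone, and $A<C$ on
$[0,T^\star)$. If $T^\star<\infty$, they meet at the level
$A_{T^\star}=C_{T^\star}=S$. If $T^\star=\infty$, then $S=A_\infty=\pm\infty$.

Let $I$ be one of the intervals $(-\infty,0)$, $(0,1)$, $(1,\infty)$, and fix
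a level $z$ with $z/x\in I$. For $t<T^\star$ define
\[
r_t=\frac{z-A_t}{D_t},\qquad \rho_t=\frac{X_t^--Y_t^-}{D_t}.
\]
Thus $\rho_t$ is the proportion of the segment $[X_t,Y_t]$ that lies below
$0$. It belongs to $[0,1]$, it equals $0$ when $X_t=0$, and it equals $1$
when $Y_t=0$. Since local times grow only at zeros,
\begin{equation}\label{E:support}
\rho\,\dd A=0,\qquad \rho\,\dd C=\dd C .
\end{equation}
The process $r$ starts at $z/x$. It equals $0$ when $A=z$ and $1$ when
$C=z$, and it stays in $I$ before the time
\[
\zeta=T^\star\wedge\inf\{t\ge0\mid A_t=z\text{ or }C_t=z\}.
\]

\begin{prop}\label{P:mart}
Let $H(r)=|r|^{-b}|r-1|^{a}$, and let $F$ be a primitive of
$aH(r)/(r-1)$ on $I$. Then
\[
M_t=F(r_t)-\rho_tH(r_t),\qquad t<\zeta,
\]
is a continuous local martingale on $[0,\zeta)$, with $M_0=F(z/x)$.
\end{prop}

Here, as usual, we mean that $M_{\cdot\wedge\zeta_n}$ is a local martingale
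for stopping times $\zeta_n<\zeta$ increasing to $\zeta$. One may take
$\zeta_n=n\wedge\inf\{t\mid \min(D_t,|A_t-z|,|C_t-z|)\le1/n\}$.

\begin{proof}
Write $\dd N=\ind_{\{X<0\le Y\}}\dd B$. Applying \eqref{E:tanaka} to $X$ and
to $Y$ gives
\[
\dd(X^--Y^-)=-\dd N+a\,\dd A-(b-1)\,\dd C .
\]
The process $D$ has finite variation, and $\rho\,\dd D=\dd C$ by
\eqref{E:support}. Integration by parts in $D\rho=X^--Y^-$ and in $Dr=z-A$
therefore yields
\[
D\,\dd\rho=-\dd N+a\,\dd A-b\,\dd C,\qquad
D\,\dd r=(r-1)\,\dd A-r\,\dd C .
\]
As $r$ has finite variation too, we have
$\dd M=(F'-\rho H')\,\dd r-H\,\dd\rho$, all functions being evaluated
at $r$. Using \eqref{E:support} once more,
\begin{equation}\label{E:dM}
D\,\dd M=H\,\dd N+\big[(r-1)F'-aH\big]\,\dd A+\big[r(H'-F')+bH\big]\,\dd C .
\end{equation}
The first bracket is zero by the definition of $F$. The second is zero
because $H'=\frac{aH}{r-1}-\frac{bH}{r}=F'-\frac{bH}{r}$. Finally
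$\rho_0=0$ and $r_0=z/x$.
\end{proof}

\begin{rem}
The Beta density does not have to be guessed. Formula \eqref{E:dM} holds
for any smooth $F$ and $H$. Asking both brackets to vanish gives
$H'/H=a/(r-1)-b/r$, which determines $H$, and then $F'$, up to a common
constant factor.
\end{rem}

\subsection{Stopping the martingale (proof of Theorems \ref{T:finite} and
\ref{T:law})}

Let $0<\beta_1,\beta_2<1$, so that $a,b>0$ and $A$, $C$ are nondecreasing.
Take $I=(1,\infty)$, $z>x$, and
\[
F(r)=a\int_1^r s^{-b}(s-1)^{a-1}\,\dd s .
\]
The behaviour of $r$ at time $\zeta$ tells us on which side of $z$ the level
$S$ lies.
\begin{itemize}
\item If $S<z$, then $T^\star<\infty$ and $A\le C\le S<z$ on $[0,T^\star]$.
Hence $\zeta=T^\star$, and $r_t\to\infty$ as $t\uparrow\zeta$.
\item If $S>z$, the value $S=\infty$ included, then $A$ exceeds $z$ before
$T^\star$. Since $C>A$ on $[0,T^\star)$, the process $C$ reaches $z$ first.
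Hence $r_t\to1$ as $t\uparrow\zeta$.
\end{itemize}

Assume $a<b$. Then $F(\infty)<\infty$, and $H$ tends to $0$ at both ends of
$I$. So $M$ is bounded, and $\EE[M_{\zeta_n}]=F(z/x)$. By the two cases
above, $M_{\zeta_n}\to F(\infty)\ind_{\{S<z\}}$ on $\{S\ne z\}$. If $z$ is not
an atom of $S$, dominated convergence gives
\begin{equation}\label{E:cdf}
\PP(S<z)=\frac{F(z/x)}{F(\infty)} .
\end{equation}
There are at most countably many atoms and $F$ is continuous, so
\eqref{E:cdf} holds for every $z>x$. Letting $z\to\infty$ shows that $S$,
and hence $T^\star$, is almost surely finite. By \eqref{E:cdf}, $S/x$ has a
density proportional to $s^{-b}(s-1)^{a-1}$ on $(1,\infty)$. The
substitution $v=1/s$ turns it into $v^{b-a-1}(1-v)^{a-1}$ on $(0,1)$, and
also gives the constant in \eqref{E:density}. This proves Theorem
\ref{T:law} and the first half of Theorem \ref{T:finite}.

For the second half, assume $a\ge b$. Since $(F-H)'=bH/r$,
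\[
M_t\ge(F-H)(r_t)=b\int_1^{r_t}s^{-b-1}(s-1)^a\,\dd s\ge0 .
\]
The integral diverges at infinity, so $M_{\zeta_n}\to\infty$ on $\{S<z\}$.
But $\EE[M_{\zeta_n}]\le F(z/x)$, and Fatou's lemma forces $\PP(S<z)=0$. As
$z>x$ is arbitrary, $T^\star=\infty$ almost surely. \qed

\section{Negative skewness coefficients}\label{S:neg}

Only the choice of $I$ in Proposition \ref{P:mart} changes.

\subsection{Proof of Theorem \ref{T:opposite} (opposite signs)}

If $\beta_1<0<\beta_2$, then $D\ge x$ at all times and $T^\star=\infty$.

Let $\beta_2<0<\beta_1$, so that $b<0<a$. By \eqref{E:rec}, $A$ increases to
$+\infty$ and $C$ decreases to $-\infty$, whence $T^\star<\infty$. Take
$I=(0,1)$, $0<z<x$, and
\[
F(r)=-a\int_0^r s^{-b}(1-s)^{a-1}\,\dd s .
\]
The function $F$ is bounded, and $H$ tends to $0$ at both ends of $I$. On
$[0,T^\star]$ we have $A\le S\le C$. If $S<z$, then $C$ reaches $z$ before
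$T^\star$ while $A$ does not, so $r_\zeta=1$. If $S>z$, the roles are exchanged
and $r_\zeta=0$. The argument leading to \eqref{E:cdf} gives
$\PP(S<z)=F(z/x)/F(1)$ for $0<z<x$. Thus $S/x$ has the law
$\mathcal B(1-b,a)$. \qed

\subsection{Proof of Theorem \ref{T:negneg} ($\beta_1<0$, $\beta_2<0$)}

The hypothesis now reads $a<b<0$, and $A$, $C$ are nonincreasing. Take
$I=(-\infty,0)$, $z<0$, and
\[
F(r)=-a\int_{-\infty}^r|s|^{-b}(1-s)^{a-1}\,\dd s .
\]
Again $F$ is bounded and $H$ tends to $0$ at both ends of $I$. If $S<z$, the
value $S=-\infty$ included, then $A$ reaches $z$ before $T^\star$ and before
$C$ does, so $r_\zeta=0$. If $S>z$, then $T^\star<\infty$ and
$C\ge A\ge S>z$ on $[0,T^\star]$, so $\zeta=T^\star$ and $r_t\to-\infty$. As
before,
\[
\PP(S<z)=\frac{F(z/x)}{F(0)},\qquad z<0 .
\]
Letting $z\to-\infty$ shows that $T^\star<\infty$ almost surely. The density
of $S/x$ is proportional to $|s|^{-b}(1-s)^{a-1}$ on $(-\infty,0)$, and the
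substitution $v=1/(1-s)$ turns it into $v^{b-a-1}(1-v)^{-b}$ on $(0,1)$.
This is the law $\mathcal B(b-a,1-b)$. \qed

\end{document}
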